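\documentclass[oneside,a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\arabic*)}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tld}[1]{\widetilde{#1}}
\newcommand{\ovl}[1]{\overline{#1}}
\newcommand{\hZ}{\widehat{Z}}
\newcommand{\hL}{\widehat{L}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}

\title[A short proof of the generic decomposition pattern]{A short proof of the generic decomposition pattern for Deligne--Lusztig representations}
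\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G_0$ be a reductive group over $\F_p$ of Coxeter number $h+1$ whose center is connected and whose derived subgroup is simply connected.
Le, Le~Hung, Levin and Morra proved that Jantzen's generic pattern describes the reduction mod $p$ of every $h$-generic Deligne--Lusztig representation of $G_0(\F_p)$.
We give a short proof by a direct computation of Brauer characters.
The composition factors of one baby Verma module provide a pair of dual families in the character ring of the torus.
Written in these families, Jantzen's character formula is already the decomposition into simple modules.
\end{abstract}

\maketitle

\section{Introduction}

Let $G_0$ be a connected reductive group over $\F_p$ whose derived subgroup is simply connected, and put $\Gamma=G_0(\F_p)$.
In characteristic zero, the representation theory of $\Gamma$ is built on the Deligne--Lusztig representations $R_s(\mu)$, where $s$ lies in the Weyl group and $\mu$ is a character of a maximally split torus $T$.
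In characteristic $p$, the simple modules are the Serre weights $F(\lambda)$, where $\lambda$ is $p$-restricted.
The multiplicities of Serre weights in the reductions $\ovl{R}_s(\mu)$ are basic to the weight part of Serre's conjecture \cite{Her,GHS}.

Write $h+1$ for the Coxeter number and $\eta$ for the usual shift; all notation is collected in \S\ref{sec:notation}.
Jantzen \cite{Jan} discovered that these multiplicities agree with multiplicities of simple $G_1T$-modules $\hL(\lambda)$ in baby Verma modules $\hZ(\kappa)$, provided that $\mu-\eta$ is $(2h-1)$-deep in the lowest $p$-alcove $C_0$.
See \cite{Her,GHS} for the passage from semisimple to reductive groups.
Le, Le~Hung, Levin and Morra lowered the depth to $h$, which is best possible.
The purpose of this note is to give a short proof of their theorem.

\begin{thm}[{\cite[Theorem 1.1]{LLHLM}}]\label{thm:intro}
Assume that the center of $G$ is connected.
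Let $s\in W$, let $\mu-\eta$ be $h$-deep in $C_0$, and let $\lambda\in X_1$.
Then $F(\lambda)$ occurs in $\ovl{R}_s(\mu)$ exactly when there are $\tld{w}\in\tld{W}^+$ and $\tld{w}_\lambda\in\tld{W}_1$ with
\begin{equation}\label{eq:pair}
\tld{w}\uparrow\tld{w}_h\tld{w}_\lambda
\qquad\text{and}\qquad
\lambda=\tld{w}_\lambda\cdot\bigl(\mu-\eta+s\pi(\tld{w}^{-1}(0))\bigr).
\end{equation}
For such a pair,
\[
[\ovl{R}_s(\mu):F(\lambda)]_\Gamma=\bigl[\hZ\bigl(\mu+(s\pi-p)(\tld{w}^{-1}(0))+(p-1)\eta\bigr):\hL(\lambda)\bigr]_{G_1T}.
\]
\end{thm}

\begin{rmk}
\begin{enumerate}
\item The center plays no role until the last paragraph of the proof.
For an arbitrary center we obtain the multiplicity as a sum over all pairs satisfying \eqref{eq:pair}; see Theorem \ref{thm:main}.
\item The argument passes through an identity that holds for every $\mu$ (Proposition \ref{prop:universal}).
It also gives the decomposition at depth $h-1$, where some terms vanish (Remark \ref{rmk:wall}).
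\item We do not revisit the results of \cite[\S\S5--6]{LLHLM} on obvious Jordan--H\"older factors and weight elimination.
\end{enumerate}
\end{rmk}

\textbf{Strategy:}
The proof in \cite{LLHLM} starts from Jantzen's formula for $\dim\Hom_\Gamma(Q_\lambda,\ovl{R}_s(\mu))$, where $Q_\lambda$ is a certain projective module.
At depth $h$ the relevant $Q_\lambda$ may decompose.
The work there is to show, by the Chastkofsky--Jantzen formula and a sequence of estimates on alcoves and tensor products, that the extra summands contribute nothing.
We use no projective modules, so this problem does not arise.

Let $X=X^*(T)$, let $\partial\colon\Z[X]\to\Z[X]^W$ be the operator in Weyl's character formula, and write $f\mapsto f^{(p)}$ for $e^\nu\mapsto e^{p\nu}$.
Call two finite families $(a_i)$, $(b_i)$ in $\Z[X]$ \emph{dual} if
\begin{equation}\label{eq:dual}
\sum_i b_i\,\partial(a_if)=f\qquad\text{for all }f\in\Z[X].
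\end{equation}
A few lines of computation show that any dual families satisfy
\begin{equation}\label{eq:formula}
\ovl{R}_s(\mu)=\sum_i\partial\bigl(e^\mu\,s\pi(b_i)\,a_i^{(p)}\bigr)\big|_\Gamma .
\end{equation}
The point is to choose the families well.
By the translation principle, the simple characters in a restricted alcove have the form $\partial(e^{\xi+\eta}a_i^{(p)})$, with $\xi\in C_0$ and $a_i$ independent of $\xi$.
Let $b_i$ record the corresponding composition factors of the single module $\hZ(p\eta)$.
These two families turn out to be dual.
If $\mu-\eta$ is $h$-deep, then expanding $b_i$ in \eqref{eq:formula} produces only weights $\xi$ in $C_0$.
Every term is then a Serre weight, and nothing cancels.

For the basis of monomials introduced by Hulsurkar \cite{Hul}, formula \eqref{eq:formula} is Jantzen's expression for $\ovl{R}_s(\mu)$ in terms of Weyl characters \cite[3.4]{Jan}, \cite[Appendix]{Her}.
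We reprove it in the form needed.
Bezrukavnikov, Finkelberg, Kazhdan and Morton-Ferguson \cite{BFKM} study reductions of unipotent representations using other dual bases of $\Z[X]$ over $\Z[X]^W$, including ones that come from modular representation theory.
The duality between simple characters and baby Verma multiplicities is close to the inversion formulas of Lusztig \cite{Lus}.
Our contribution is to combine these ideas so that Theorem \ref{thm:intro} can be read off.

Besides standard facts, we quote one result: the criterion for a simple $G_1T$-module to occur in a baby Verma module (Theorem \ref{thm:G}\ref{it:ye}).
It does not involve $\Gamma$, and it is also an input in \cite{LLHLM}.
No result of \cite{LLHLM} is used.

\subsection{Notation}\label{sec:notation}

Our conventions are those of \cite{LLHLM}.
Let $G=G_0\otimes\ovl{\F}_p$, with Frobenius endomorphism $F$ and Frobenius kernel $G_1$.
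Fix an $F$-stable maximal torus $T$ in an $F$-stable Borel subgroup.
We use the following notation.
\begin{itemize}
\item $X=X^*(T)\supset R\supset R^+\supset\Delta$ are the characters, roots, positive roots and simple roots.
The Weyl group is $W$, with sign character $\eps$ and longest element $w_0$.
\item $X_1$ is the set of $\lambda\in X$ with $0\le\langle\lambda,\alpha^\vee\rangle<p$ for $\alpha\in\Delta$, and $X^0=X^W$.
\item $\pi$ is the automorphism of $X$ given by $\lambda\circ F=p\pi^{-1}\lambda$.
It has finite order, permutes $\Delta$ and normalizes $W$.
\item $\eta\in X$ is a fixed $\pi$-invariant weight with $\langle\eta,\alpha^\vee\rangle=1$ for $\alpha\in\Delta$, and $h=\max_{\alpha\in R}\langle\eta,\alpha^\vee\rangle$ (zero if $R$ is empty).
\item $\tld{W}=X\rtimes W$ contains $W_a=\Z R\rtimes W$.
It acts on $X$ by $t_\nu w(\lambda)=\nu+w\lambda$, and through the $p$-dot action $t_\nu w\cdot\lambda=p\nu+w(\lambda+\eta)-\eta$.
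We put $\tld{w}_h=w_0t_{-\eta}$.
\item $C_0$ is the set of $\xi\in X\otimes\R$ with $0<\langle\xi+\eta,\alpha^\vee\rangle<p$ for all $\alpha\in R^+$.
A weight $\xi$ is \emph{$n$-deep} in $C_0$ if $n<\langle\xi+\eta,\alpha^\vee\rangle<p-n$ for all $\alpha\in R^+$.
\item $\tld{W}^+$ (resp.\ $\tld{W}_1$) consists of the $\tld{w}$ for which $\tld{w}\cdot C_0$ is dominant (resp.\ $p$-restricted).
The map $\tld{w}\mapsto\tld{w}^{-1}(0)$ is a bijection $\tld{W}^+\to X$.
\item $U$ is a set of representatives for $X^0\backslash\tld{W}_1$.
Since the derived subgroup is simply connected, each element of $\tld{W}$ is uniquely $t_\nu u$ with $(u,\nu)\in U\times X$.
In particular $U$ is finite.
\item $\uparrow$ is the order on weights and $p$-alcoves of \cite[II.6.4--6.5]{RAGS}.
In $\tld{W}$, the relation $\tld{w}\uparrow\tld{w}'$ means that $\tld{w}'\in W_a\tld{w}$ and $\tld{w}\cdot C_0\uparrow\tld{w}'\cdot C_0$.
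\item $L(\lambda)$ is the simple $G$-module of highest weight $\lambda$, and $F(\lambda)=L(\lambda)|_\Gamma$ for $\lambda\in X_1$.
The baby Verma and simple $G_1T$-modules of highest weight $\kappa$ are $\hZ(\kappa)$ and $\hL(\kappa)$, written $\hZ(1,\kappa)$ and $\hL(1,\kappa)$ in \cite{Jan,LLHLM}.
\end{itemize}
For $f\in\Z[X]$ let $[f]_\nu$ be the coefficient of $e^\nu$, and set
\[
J(f)=\sum_{w\in W}\eps(w)\,w(f),\qquad
\delta=J(e^\eta)=e^\eta\prod_{\alpha\in R^+}(1-e^{-\alpha}),\qquad
\partial(f)=J(f)/\delta .
\]
Thus $\chi(\lambda)=\partial(e^{\lambda+\eta})$ is the Weyl character.
The map $\partial\colon\Z[X]\to\Z[X]^W$ is $\Z[X]^W$-linear, commutes with $\pi$, and satisfies $\partial\circ w=\eps(w)\partial$.

An $h$-deep weight can exist only if $p>2h$, and we assume this inequality from now on.
In particular $0\in C_0$.

\section{Lemmata}

The three lemmata of this section concern only $X$ and its group ring.

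\begin{lemma}\label{lem:free}
The weights $w\eta$, for $w\in W$, are pairwise incongruent modulo $pX$.
Hence $0$ has trivial stabilizer under the $p$-dot action of $\tld{W}$, and $\tld{w}\uparrow\tld{w}'$ if and only if $\tld{w}\cdot0\uparrow\tld{w}'\cdot0$.
\end{lemma}

\begin{proof}
If $w\eta-w'\eta\in pX$, then its pairing with any coroot is a multiple of $p$ of absolute value at most $2h$, hence zero.
So $w\eta$ and $w'\eta$ lie in the same open chamber, and $w=w'$.
The claim about the stabilizer follows.
Consequently $\tld{w}\cdot0\uparrow\tld{w}'\cdot0$ forces $\tld{w}'\in W_a\tld{w}$.
Within a coset of $W_a$, the order on alcoves can be tested on any weight of $C_0$ \cite[II.6.5]{RAGS}.
\end{proof}

\begin{lemma}\label{lem:dual}
Let $(a_i)$ and $(b_i)$ be finite families in $\Z[X]$.
If
\begin{equation}\label{eq:verma}
\sum_ib_i^{(p)}\,\partial\bigl(fa_i^{(p)}\bigr)=f\,\delta^{(p)}/\delta
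\end{equation}
holds for $f=e^\eta$, then it holds for all $f\in\Z[X]$, and the families are dual in the sense of \eqref{eq:dual}.
\end{lemma}

\begin{proof}
Put $c_w=\sum_ib_i\,w(a_i)$.
Multiplied by $\delta$, equations \eqref{eq:verma} and \eqref{eq:dual} read
\[
\sum_w\eps(w)\,w(f)\,c_w^{(p)}=f\delta^{(p)}
\qquad\text{and}\qquad
\sum_w\eps(w)\,w(f)\,c_w=f\delta .
\]
For $f=e^\eta$, the $w$-th term of the first sum is supported on $w\eta+pX$.
These cosets are disjoint by Lemma \ref{lem:free}.
Hence $c_1=\delta$ and $c_w=0$ for $w\ne1$, and both equations hold for all $f$.
\end{proof}

For $w\in W$, the map $p-w\pi$ is injective on $X$ because $w\pi$ has finite order.
Let $\tau_w(f)$ be the sum of the coefficients of $f$ over the lattice $(p-w\pi)X$, and let $\tau$ be the signed average of these functionals:
\[
\tau_w(f)=\sum_{\nu\in X}[f\,e^{w\pi\nu}]_{p\nu},
\qquad
\tau=\frac1{|W|}\sum_{w\in W}\eps(w)\,\tau_w .
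\]

\begin{lemma}\label{lem:trace}
Let $(a_i)$ and $(b_i)$ be dual, let $s\in W$, and put $\Phi(f)=\sum_i\partial\bigl(f\,s\pi(b_i)\,a_i^{(p)}\bigr)$.
Then $\tau(\Phi(f))=\tau_s(f)$ for all $f\in\Z[X]$.
\end{lemma}

\begin{proof}
Fix a Euclidean norm invariant under $W$ and $\pi$.
The weights of $\partial(e^\nu)$ have norm at most $|\nu|+|\eta|$, whereas $p\nu$ has norm $p|\nu|$.
So all the sums over $\nu\in X$ below are finite.

For $k\in\Z[X]$ we have $\partial(k)\,J(e^{\pi\nu})=J(k)\,\pi\partial(e^\nu)$.
Since $\pi\partial(e^\nu)$ is $W$-invariant and $\eps(w)\partial(e^\nu)=\partial(e^{w^{-1}\nu})$, we get
\begin{align*}
\tau(\partial k)
&=\frac1{|W|}\sum_\nu\bigl[J(k)\,\pi\partial(e^\nu)\bigr]_{p\nu}\\
&=\frac1{|W|}\sum_{w}\sum_\nu\bigl[k\,\pi\partial(e^{w^{-1}\nu})\bigr]_{pw^{-1}\nu}
=\sum_\nu\bigl[k\,\pi\partial(e^\nu)\bigr]_{p\nu}.
\end{align*}
Replace $k$ by $ke^{p\kappa}$ and $\nu$ by $\nu+\kappa$.
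This proves, for $a=e^\kappa$ and hence by linearity for all $a\in\Z[X]$, that
\[
\tau\bigl(\partial(k\,a^{(p)})\bigr)=\sum_\nu\bigl[k\,\pi\partial(ae^\nu)\bigr]_{p\nu}.
\]
Take $k=f\,s\pi(b_i)$ and $a=a_i$, and sum over $i$.
As $\pi\partial(a_ie^\nu)$ is fixed by $s$, duality gives
\[
\tau(\Phi(f))=\sum_\nu\Bigl[f\;s\pi\Bigl(\sum_ib_i\,\partial(a_ie^\nu)\Bigr)\Bigr]_{p\nu}
=\sum_\nu[f\,e^{s\pi\nu}]_{p\nu}=\tau_s(f).\qedhere
\]
\end{proof}

\section{Ingredients}

We now state the results that we quote, first for $\Gamma$ and then for $G$ and $G_1T$, and draw one consequence from each list.

For $w\in W$, choose $g_w\in G$ such that $g_w^{-1}F(g_w)$ represents $w$, and let $T_w=g_wTg_w^{-1}$.
For $\kappa\in X$, let $\theta(w,\kappa)$ be the Teichm\"uller lift of the character $t\mapsto\kappa(g_w^{-1}tg_w)$ of $T_w^F$.
Then $R_w(\kappa)=\eps(w)R_{T_w}^{\theta(w,\kappa)}$ is the signed Deligne--Lusztig character; here $\eps(w)=\eps_G\eps_{T_w}$.

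We identify virtual $\ovl{\F}_p[\Gamma]$-modules with their Brauer characters, which are class functions on the set $\Gamma_{\mathrm{ss}}$ of semisimple elements.
Thus $\ovl{R}_w(\kappa)$ is the restriction of $R_w(\kappa)$ to $\Gamma_{\mathrm{ss}}$.
An element $g\in\Z[X]^W$ is the character of a virtual $G$-module, whose restriction to $\Gamma$ we denote by $g|_\Gamma$.
On $T_w^F$ it equals $\sum_\kappa[g]_\kappa\,\theta(w,\kappa)$.

\begin{thm}[Steinberg, Deligne--Lusztig]\label{thm:Gamma}
Let $\St$ be the Steinberg character of $\Gamma$.
\begin{enumerate}
\item\label{it:simple} The $F(\lambda)$ with $\lambda\in X_1$ are simple and exhaust the simple $\ovl{\F}_p[\Gamma]$-modules.
Moreover $F(\lambda)\cong F(\lambda')$ if and only if $\lambda-\lambda'\in(p-\pi)X^0$.
\item\label{it:torus} The character $\theta(w,\kappa)$ is trivial if and only if $\kappa\in(p-w\pi)X$.
\item\label{it:St} The support of $\St$ is $\Gamma_{\mathrm{ss}}$, and $\St\cdot R_w(\kappa)=\Ind_{T_w^F}^\Gamma\theta(w,\kappa)$.
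\item\label{it:triv} The trivial character of $\Gamma$ is $|W|^{-1}\sum_w\eps(w)R_w(0)$.
\end{enumerate}
\end{thm}

For \ref{it:simple} see \cite[Appendix, Proposition 1.3]{Her}.
Part \ref{it:torus} is \cite[Proposition 3.2.3]{Car}, since $F$ acts on $X^*(T_w)\cong X$ as $p(w\pi)^{-1}$.
Parts \ref{it:St} and \ref{it:triv} are in \cite[\S7]{DL}; see \cite[6.5.9, 7.5.4, 7.6.5]{Car}.

\begin{prop}\label{prop:formula}
Formula \eqref{eq:formula} holds for all dual families $(a_i)$, $(b_i)$ and all $s\in W$, $\mu\in X$.
\end{prop}

\begin{proof}
For a class function $\varphi$ on $\Gamma_{\mathrm{ss}}$, put $I(\varphi)=|\Gamma|^{-1}\sum_{\gamma\in\Gamma_{\mathrm{ss}}}\St(\gamma)\varphi(\gamma)$.
Let $g\in\Z[X]^W$.
By Theorem \ref{thm:Gamma}\ref{it:St}, Frobenius reciprocity and Theorem \ref{thm:Gamma}\ref{it:torus},
\[
I\bigl(g|_\Gamma\cdot\ovl{R}_w(\kappa)\bigr)=\frac1{|T_w^F|}\sum_{t\in T_w^F}g|_\Gamma(t)\,\theta(w,\kappa)(t)=\tau_w(ge^\kappa).
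\]
Taking $\kappa=0$ and using Theorem \ref{thm:Gamma}\ref{it:triv}, we find that $I(g|_\Gamma)=\tau(g)$ for all $g\in\Z[X]^W$.
The map $\Phi$ of Lemma \ref{lem:trace} is $\Z[X]^W$-linear, so
\[
I\bigl(g|_\Gamma\cdot\Phi(e^\mu)|_\Gamma\bigr)=\tau\bigl(\Phi(ge^\mu)\bigr)=\tau_s(ge^\mu)=I\bigl(g|_\Gamma\cdot\ovl{R}_s(\mu)\bigr).
\]
The $g|_\Gamma$ include all irreducible Brauer characters, so they span the class functions on $\Gamma_{\mathrm{ss}}$.
Since $\St$ vanishes nowhere on $\Gamma_{\mathrm{ss}}$, it follows that $\Phi(e^\mu)|_\Gamma=\ovl{R}_s(\mu)$.
\end{proof}

\begin{thm}\label{thm:G}
Let $\kappa,\nu\in X$ and $\lambda\in X_1$.
\begin{enumerate}
\item\label{it:char} We have $\ch\hZ(\kappa+p\eta)=e^{\kappa+\eta}\,\delta^{(p)}/\delta$ and $\ch\hL(\lambda+p\nu)=e^{p\nu}\ch L(\lambda)$.
In particular $[\hZ(\kappa):\hL(\lambda+p\nu)]=[\hZ(\kappa-p\nu):\hL(\lambda)]$.
\item\label{it:transl} For each $u\in\tld{W}_1$ there are integers $n_{u,z}$ for $z\in\tld{W}$, almost all zero, such that $\ch L(u\cdot\xi)=\sum_zn_{u,z}\,\chi(z\cdot\xi)$ for every $\xi\in C_0\cap X$.
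\item\label{it:ye} The module $\hL(\lambda)$ occurs in $\hZ(\kappa+p\eta)$ if and only if $\sigma\cdot\kappa\uparrow\tld{w}_h\cdot\lambda$ for all $\sigma\in W$.
\end{enumerate}
\end{thm}

Part \ref{it:char} is in \cite[II.9.2, II.9.6]{RAGS}.
Part \ref{it:transl} is the translation principle \cite[II.7.11, II.7.15]{RAGS}.
It is stated there for $W_a$; in general, write $u=y\omega$ with $y\in W_a$ and $\omega\cdot C_0=C_0$, and apply it to $y$ and $\omega\cdot\xi$.
Part \ref{it:ye} is \cite[Lemma 10.1.5]{GHS}, and goes back to work of Ye and of Doty and Sullivan.

For $(u,\nu)\in\tld{W}_1\times X$ define
\[
m(u,\nu)=[\hZ(p\eta):\hL(u\cdot0+p\nu)]_{G_1T}.
\]
This number depends only on $t_\nu u$.

\begin{cor}\label{cor:support}
\leavevmode
\begin{enumerate}
\item\label{it:all} Each composition factor of $\hZ(p\eta)$ is $\hL(u\cdot0+p\nu)$ for a unique $(u,\nu)\in U\times X$.
\item\label{it:order} Let $u\in\tld{W}_1$, $\tld{w}\in\tld{W}^+$ and $\nu=\tld{w}^{-1}(0)$.
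Then $m(u,\nu)\neq0$ if and only if $\tld{w}\uparrow\tld{w}_hu$.
\item\label{it:bound} If $m(u,\nu)\ne0$, then $t_\nu u\in t_\eta W_a$ and $|\langle\nu,\alpha^\vee\rangle|\le h$ for all $\alpha\in R$.
\end{enumerate}
\end{cor}

\begin{proof}
Let $\lambda\in X_1$ and $\nu\in X$.
By Theorem \ref{thm:G}\ref{it:char} and \ref{it:ye}, $\hL(\lambda+p\nu)$ occurs in $\hZ(p\eta)$ if and only if
\begin{equation}\label{eq:ye}
\sigma t_{-\nu}\cdot0\uparrow\tld{w}_h\cdot\lambda\qquad\text{for all }\sigma\in W.
\end{equation}
This forces $\lambda+p\nu\in\tld{W}\cdot0$, and \ref{it:all} follows from Lemma \ref{lem:free}.

Now take $\lambda=u\cdot0$.
Among the weights $\sigma t_{-\nu}\cdot0$, the dominant one, $\tld{w}\cdot0$, is the largest for $\uparrow$ \cite[II.6.4]{RAGS}.
So \eqref{eq:ye} says that $\tld{w}\cdot0\uparrow\tld{w}_hu\cdot0$, and Lemma \ref{lem:free} gives \ref{it:order}.

If $m(u,\nu)\neq0$, then \ref{it:order} shows that $t_{-\nu}$ and $t_{-\eta}u$ have the same image in $\tld{W}/W_a=X/\Z R$.
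This is the first claim in \ref{it:bound}.
Given $\alpha\in R$, choose $\sigma$ so that $\sigma\alpha^\vee$ is dominant.
By \eqref{eq:ye}, $\sigma(\eta-p\nu)\le-w_0((p-1)\eta-\lambda)$.
As $\lambda$ is dominant and $-w_0\sigma\alpha^\vee$ is a positive coroot,
\[
\langle\eta-p\nu,\alpha^\vee\rangle\le\langle(p-1)\eta-\lambda,-w_0\sigma\alpha^\vee\rangle\le(p-1)h .
\]
Hence $-p\langle\nu,\alpha^\vee\rangle\le ph$.
Apply this to $\alpha$ and to $-\alpha$.
\end{proof}

\section{Generic decompositions of Deligne--Lusztig representations}

We now choose the dual families.
For $z=wt_\kappa$ we have $\chi(z\cdot\xi)=\eps(w)\,\partial(e^{\xi+\eta}e^{p\kappa})$.
So for $u\in U$, the element $a_u=\sum_{w,\kappa}\eps(w)\,n_{u,wt_\kappa}\,e^\kappa$ satisfies
\begin{equation}\label{eq:simple}
\partial\bigl(e^{\xi+\eta}a_u^{(p)}\bigr)=\ch L(u\cdot\xi)\qquad\text{for all }\xi\in C_0\cap X,
\end{equation}
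by Theorem \ref{thm:G}\ref{it:transl}.
Put $b_u=\sum_\nu m(u,\nu)\,e^\nu$.

\begin{prop}\label{prop:universal}
For all $s\in W$ and $\mu\in X$,
\begin{equation}\label{eq:universal}
\ovl{R}_s(\mu)=\sum_{(u,\nu)\in U\times X}m(u,\nu)\;\partial\bigl(e^{\mu+s\pi\nu}a_u^{(p)}\bigr)\big|_\Gamma .
\end{equation}
If $(u,\nu)\in\tld{W}_1\times X$ and $m(u,\nu)\neq0$, then for all $\xi\in C_0\cap X$,
\begin{equation}\label{eq:constant}
m(u,\nu)=[\hZ(\xi+p\eta-p\nu):\hL(u\cdot\xi)]_{G_1T}.
\end{equation}
\end{prop}

\begin{proof}
By Theorem \ref{thm:G}\ref{it:char} and \eqref{eq:simple}, equation \eqref{eq:verma} for $(a_u)$, $(b_u)$ and $f=e^{\xi+\eta}$, with $\xi\in C_0\cap X$, reads
\begin{equation}\label{eq:series}
\sum_{(u,\nu)\in U\times X}m(u,\nu)\ch\hL(t_\nu u\cdot\xi)=\ch\hZ(\xi+p\eta).
\end{equation}
For $\xi=0$ this holds by Corollary \ref{cor:support}\ref{it:all} and the definition of $m$.
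By Lemma \ref{lem:dual}, it therefore holds for every $\xi\in C_0\cap X$, and the families $(a_u)$, $(b_u)$ are dual.
Proposition \ref{prop:formula} now gives \eqref{eq:universal}.

The elements $t_\nu u$ with $m(u,\nu)\ne0$ lie in one coset of $W_a$, by Corollary \ref{cor:support}\ref{it:bound}.
So the weights $t_\nu u\cdot\xi$ that appear in \eqref{eq:series} are distinct.
Simple characters are linearly independent, hence $m(u,\nu)=[\hZ(\xi+p\eta):\hL(t_\nu u\cdot\xi)]$ for these elements.
This is \eqref{eq:constant}, by Theorem \ref{thm:G}\ref{it:char}.
\end{proof}

The next statement contains Theorem \ref{thm:intro}.

\begin{thm}\label{thm:main}
Let $s\in W$, let $\mu-\eta$ be $h$-deep in $C_0$, and let $\lambda\in X_1$.
Let $S$ be the set of pairs $(\tld{w},\tld{w}_\lambda)\in\tld{W}^+\times\tld{W}_1$ satisfying \eqref{eq:pair}.
Then
\[
[\ovl{R}_s(\mu):F(\lambda)]_\Gamma=\sum_{(\tld{w},\tld{w}_\lambda)\in S}\bigl[\hZ\bigl(\mu+(s\pi-p)(\tld{w}^{-1}(0))+(p-1)\eta\bigr):\hL(\lambda)\bigr]_{G_1T},
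\]
and every summand is positive.
If the center of $G$ is connected, then $S$ has at most one element.
\end{thm}

\begin{proof}
Put $\xi_\nu=\mu-\eta+s\pi\nu$.
If $m(u,\nu)\neq0$, then $\xi_\nu\in C_0$ by the depth hypothesis and Corollary \ref{cor:support}\ref{it:bound}.
In particular $u\cdot\xi_\nu\in X_1$.
So \eqref{eq:simple} and \eqref{eq:universal} give the decomposition into simple modules
\begin{equation}\label{eq:decomposition}
\ovl{R}_s(\mu)=\sum_{\substack{(u,\nu)\in U\times X\\ m(u,\nu)\neq0}}m(u,\nu)\,F(u\cdot\xi_\nu).
\end{equation}

It remains to collect equal terms.
By Corollary \ref{cor:support}\ref{it:order}, setting $(u,\nu)=(\tld{w}_\lambda,\tld{w}^{-1}(0))$ identifies $S$ with
\[
\{(u,\nu)\in\tld{W}_1\times X\mid m(u,\nu)\ne0,\ u\cdot\xi_\nu=\lambda\}.
\]
Let $\omega\in X^0$ act on $\tld{W}_1\times X$ by $(u,\nu)\mapsto(t_\omega u,\nu-\omega)$.
This action has $U\times X$ as a set of representatives, preserves $m$, and adds $(p-\pi)\omega$ to $u\cdot\xi_\nu$.
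By Theorem \ref{thm:Gamma}\ref{it:simple}, the term $(u,\nu)$ of \eqref{eq:decomposition} is a multiple of $F(\lambda)$ exactly when its orbit meets $S$.
It then does so once, because $p-\pi$ is injective.
Hence $[\ovl{R}_s(\mu):F(\lambda)]=\sum_{(u,\nu)\in S}m(u,\nu)$.
Taking $\xi=\xi_\nu$ in \eqref{eq:constant} puts these positive summands in the stated form.

Finally, suppose that the center is connected, so that $X/\Z R$ has no torsion prime to $p$.
We argue as in the proof of \cite[Lemma 2.9]{LLHLM}.
If $\pi^n=1$, then $p-\pi$ divides $p^n-1$ in $\Z[\pi]$, so $p-\pi$ is injective on $X/\Z R$.
For $(u,\nu)\in S$, Corollary \ref{cor:support}\ref{it:bound} gives $u(0)\equiv\eta-\nu$ modulo $\Z R$, and therefore
\[
\lambda\equiv p\,u(0)+\xi_\nu\equiv\mu+(p-1)\eta-(p-\pi)\nu\pmod{\Z R}.
\]
Thus $\lambda$ determines $\nu$ modulo $\Z R$, and with it the coset $W_au$.
Only one element $u$ of this coset satisfies $\lambda\in u\cdot C_0$.
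Then $\xi_\nu=u^{-1}\cdot\lambda$ determines $\nu$.
\end{proof}

\begin{rmk}\label{rmk:wall}
Keep the assumption $p>2h$, and suppose that $\mu-\eta$ is only $(h-1)$-deep.
The weights $\xi_\nu$ then lie in the closure of $C_0$.
For a weight $\xi$ in this closure, the left side of \eqref{eq:simple} equals $\ch L(u\cdot\xi)$ if $u\cdot\xi$ is in the upper closure of $u\cdot C_0$, and is zero otherwise \cite[II.7.11, II.7.15]{RAGS}.
So \eqref{eq:decomposition} remains true once the terms of the second kind are omitted.
For $\GL_2$ with $s\neq1$ and $\mu=(1,0)$, one of the two terms disappears.
This is the example used in \cite[Remark 4.3]{LLHLM} to show that the depth in Theorem \ref{thm:intro} cannot be lowered.
\end{rmk}

\end{document}
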